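# Egalitarian Reward Sharing Schemes and the Entropy of Stake

Claude

*Autonomous unpublished manuscript*

**Abstract**

A proof-of-stake system should be run by $k$ independent operators, resist Sybil attacks, and give every coin the same return. Brünjes, Kiayias, Koutsoupias and Stouka gave a reward sharing scheme that trades the second goal against the third, and asked how the two are related over all possible schemes. We show that they do not conflict, and that the real tradeoff is between egalitarianism and the reward budget. Our scheme meets all three goals in dominant strategies by withholding an amount proportional to the entropy of the stake distribution. If a server costs $c$ and every identity holds at least a fraction $1/N$ of the stake, then keeping all rates of return within $\delta$ takes a budget of

$$\left(\tfrac14+o(1)\right)ck^2\log_2\min\{N/k,\;kc/\delta\}$$

when the logarithm is large and $o(k)$. No scheme does better, even one with no Sybil resilience, and the order of growth is tight for every $k\ge2$. The construction extends to whales and private costs. A variant is Sybil-proof and strictly progressive, so that reinvested stakes converge to equality.

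## 1 Introduction

Whether a proof-of-stake (PoS) ledger stays decentralized depends on how it pays for its own maintenance. A designer has three goals. Maintenance should be shared by $k$ different stakeholders. A party with little stake should be unable to take control by creating false identities, or *Sybils*. Finally, the scheme should be *egalitarian*: the net return on a coin should not depend on the wealth of its owner.

The difficulty is that servers have a fixed cost. Operators must be reimbursed for it, and a stakeholder who operates under two names is reimbursed twice while paying once. The richer the stakeholder, the easier this is.

Brünjes, Kiayias, Koutsoupias and Stouka [1] designed the reward sharing scheme (RSS) adopted by Cardano. It has an equilibrium with $k$ equal pools, although several may belong to one owner. A parameter $\alpha$ makes Sybil attacks more expensive by paying more to pools with rich leaders. They asked for a characterization of the relationship between Sybil resilience and egalitarianism over the whole design space. Karakostas et al. [2] raised the same question. This paper answers it.

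**Our Results.** Stakes $s=(s_a)$ sum to $1$, each identity holds at least $1/N$, a server costs $c$, and the reward budget is $R$. Logarithms are to base 2, and $H(s)=\sum_a s_a\log(1/s_a)$ is the entropy of the declared stakes. The simplest form of our scheme applies when no stake exceeds $1/k$, as in the main analysis of [1].

**Definition 1** (The entropy scheme). Draw exactly $k$ identities by a negatively correlated lottery that includes $a$ with probability $ks_a$. Each of them runs a pool of size $1/k$ and is paid $c$. In addition, every identity $a$ receives $r(s)\,s_a$, where

$$r(s)=R-kc-\frac{ck^2}{4}\bigl(H(s)-\log k\bigr).$$

**Theorem 1** (Informal statement).

- *In the entropy scheme, declaring a single identity is a dominant strategy. The pools have $k$ distinct owners, all coins earn the same net return, and an attacker's expected share of the pools equals its share of the stake. A budget of $kc+\frac14ck^2\log(N/k)$ suffices.*
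- *The least budget with which any scheme keeps all rates of return within $\delta$ is asymptotically $\frac14ck^2\log\min\{N/k,kc/\delta\}$. The answer is the same whether we require optimal Sybil resilience or none.*
- *The entropy term is necessary population by population. On every sufficiently dispersed population, a perfectly egalitarian scheme must forgo $\frac14ck^2(H(s)-\log k)$ of its budget, up to an error $o(ck^2\log(N/k))$.*

The precise statements are Theorems 3, 4, 5 and 7.

*A square-root threshold.* With verified identities, a budget $R$ supports $R/c$ operators and equal returns. Without them, the two are compatible only for $k=O(\sqrt{R/c})$. Beyond that, every scheme has a population in which an agent can outearn a poorer one by a rate $\Omega(kc)$. A rate gap of $2kc$ is achievable with budget $3kc$.

*Whales and private costs.* It was expected in [1] that running several pools from one server could not be prevented. Our general scheme makes it unprofitable for every agent, whatever its stake and cost.

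*Making the rich poorer.* Anonymity is commonly held to rule out returns that fall with wealth, because a rich agent can imitate many poor ones [2]. We give a Sybil-proof scheme with such returns, at essentially the least possible budget.

*Scope.* Incentives are those of a single agent in a single epoch. Our operators are chosen by lottery rather than by delegation; Theorem 2 shows that deterministic schemes are far less egalitarian. The lower bounds cover both kinds.

**Related work.** Karakostas et al. [2] measure egalitarianism by the best rate of return available at each level of wealth, and we follow them in counting gains from Sybils. Their proof that this rate cannot fall when wealth is multiplied by an integer treats returns as unaffected by the creation of identities. The impossibility theorem of Bennett et al. [3] for concave voting likewise concerns rules applied wallet by wallet. Our payments depend on the whole profile.

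Chen, Papadimitriou and Roughgarden [4] and Leshno and Strack [5] characterize proportional rewards using resistance to both splitting and merging, without fixed costs. The impossibility theorem of Kwon et al. [6] also includes a condition against merging, which we do not impose. Later work on stake pools studies participation [7] and the division of rewards within a pool [8].

The closest idea to ours is the *pie shrinking* of Mazorra and Della Penna [9]: the total reward falls as identities are added. For equal payments to $n$ identities, they show by induction on $n$ that the optimal total is $Rn/2^{n-1}$. We borrow both the shrinking and the chaining of incentive constraints. What is new is that, with stake and fixed costs, the necessary shrinking is an entropy, whatever rule selects the operators.

Stake-weighted committee lotteries are familiar from Algorand [10]. Gaži, Kiayias and Russell [11] combine them with guaranteed seats for large holders. That a quadratic bonus discourages splitting is also known [4].

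## 2 Reward Sharing Schemes Without Identities

### 2.1 Model and Definitions

Fix integers $k\ge2$ and $N\ge2k$, and a cost $c>0$. A *profile* is a finite set of named identities with stakes $s_a\ge1/N$ summing to $1$. Let $\mathcal P$ be the set of profiles in which no stake exceeds $1/k$. A *population* is a profile whose identities are distinct agents.

Our lower bounds use only $\mathcal P$ and a common, known cost. They therefore apply to any richer model as well.

**Definition 2** (Scheme). A *scheme with budget $R$* assigns to every $s\in\mathcal P$ a random set $A$ of *seated* identities, with $\mathbb E|A|\ge k$, and payments $p_a$, with $\sum_a\mathbb Ep_a\le R$. The utilities

$$u_a(s)=\mathbb Ep_a-c\Pr[a\in A]$$

must be nonnegative.

Seated identities are the pool operators. At least $k$ are needed if no pool is to exceed $1/k$. We assume neither symmetry nor any functional form. We write

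$$\rho_a(s)=\frac{u_a(s)}{s_a},\qquad m(s)=\min_a\rho_a(s),\qquad W(s)=R-kc-\sum_au_a(s)$$

for the *rate* of $a$, the lowest rate, and the *loss*. The loss is the part of the budget that is withheld or spent on surplus servers, and $0\le W(s)\le R$.

An agent may *split*: it replaces its identity by a set $G$ of identities with the same total stake, using any names not held by others. It collects all their payments and pays $c$ once if any of them is seated. Its rate is its expected net income divided by its stake.

**Definition 3** (Properties). A scheme

- is *$\delta$-egalitarian* if in every population $s$ no agent can obtain a rate above $m(s)+\delta$, with or without splitting;
- is *Sybil-proof* if splitting never increases an agent's utility;
- has *leverage* $L$ if identities of total stake $\theta$ always hold at most $L\theta k$ seats in expectation.

Leverage measures resilience against attackers who ignore their own losses. The best possible value is $1$.

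Definition 2 describes outcomes, so it also covers indirect mechanisms. One maps each declared profile to the equilibrium that its identities reach when playing as separate players. A Sybil agent can produce this outcome by playing each of its parts. This is how Sybils are modelled in [1, Section 4.3]. The equilibrium found there, with any fixed tie-breaking rule, gives a deterministic scheme.

For $0\le\delta\le kc/2$ we use the notation

$$\tau=\max\Bigl\{\frac1N,\frac{\delta}{ck^2}\Bigr\},\qquad \Lambda=\log\frac1{k\tau}=\log\min\Bigl\{\frac Nk,\frac{kc}\delta\Bigr\},$$

$$\mathcal H(s)=\sum_as_a\log\frac1{k\max\{s_a,\tau\}}.$$

Then $\Lambda\ge1$, and $0\le\mathcal H(s)\le\Lambda$ on $\mathcal P$. When $\delta=0$, we have $\mathcal H(s)=H(s)-\log k$. Finally, let $\pi_{ab}=\Pr[a,b\in A]$.

### 2.2 Cheap Schemes and their Failure to be Egalitarian

Our lower bounds run a Sybil attack backwards. A *merge* replaces a set $G$ of identities, of total stake $S\le1/k$, by one identity. Its *gain* is

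$$\frac cS\,\mathbb E\bigl(|G\cap A|-1\bigr)^+,$$

computed at the profile before the merge. For a pair, the gain is $c\,\pi_{ab}/(s_a+s_b)$.

**Lemma 1.** *(i) After a merge of $G$ in $s$, the new agent can obtain a rate of at least $\min_{a\in G}\rho_a(s)$ plus the gain.*

*(ii) If the scheme is $\delta$-egalitarian and $t$ successive merges starting from $s$ have total gain $\Gamma$, then $W(s)\ge\Gamma-(t+1)\delta$.*

*Proof.* By splitting back into $G$, the new agent obtains

$$\sum_{a\in G}\mathbb Ep_a-c\Pr[G\cap A\ne\emptyset]=\sum_{a\in G}u_a(s)+c\,\mathbb E\bigl(|G\cap A|-1\bigr)^+.$$

This proves (i). Hence, in a $\delta$-egalitarian scheme, each merge raises $m$ by at least its gain minus $\delta$. Total utility is the stake-weighted average of the rates. So $m\le R-kc$ at the last profile, while $\sum_au_a(s)\le m(s)+\delta$ at the first. This gives (ii). □

**Theorem 2.** *For every scheme with budget $R$ there is a population in which some agent can obtain a rate exceeding that of an agent with half its stake by at least*

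$$\frac{kc}6-\frac{6R}k.$$

*If the seats are assigned deterministically, the bound improves to $Nc/2-6R/k$.*

The proof is in Appendix A.1. The second bound applies to the scheme of [1] for every $\alpha$.

## 3 A Sybil-Proof Egalitarian Reward Sharing Scheme

**Motivating the construction.** Suppose that an agent in Definition 1 splits its stake into parts $y$ and $z$. Both are seated with probability at most $k^2yz$, so it gains at most $ck^2yz$. Equal rates leave us only one way to take this back: lowering the common rate by about $ck^2yz/(y+z)$. We need a function of the profile that rises by this much under every split.

Entropy is such a function. Let $h$ be the binary entropy. Then

$$1-h\Bigl(\frac{1+x}2\Bigr)=\frac1{2\ln2}\sum_{j\ge1}\frac{x^{2j}}{j(2j-1)}\le x^2\qquad(|x|\le1),$$

since the coefficients are positive and sum to $1$. Equivalently, $h(p)\ge4p(1-p)$. So the split raises the entropy by

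$$(y+z)\,h\Bigl(\frac y{y+z}\Bigr)\ge\frac{4yz}{y+z}.\tag{1}$$

The general construction makes two changes. It truncates the entropy at large stakes, to accommodate whales. When $\delta>0$, it also replaces the entropy at small stakes by a quadratic bonus.

### 3.1 The construction

In this section stakes may exceed $1/k$. Agent $i$ has a private cost $c_i$, paid once if any of its identities is seated, and $c$ is a stipend posted by the designer. Each identity declares whether it *volunteers* to operate.

We use the following result, the case of a star in the dependent rounding of Gandhi, Khuller, Parthasarathy and Srinivasan.

**Lemma 2** ([12]). *For every finite vector $(x_a)$ with entries in $[0,1]$, one can efficiently sample a set $A$ such that:*

- *$\Pr[a\in A]=x_a$ for every $a$;*
- *$|A|$ is always the floor or the ceiling of $\sum_ax_a$;*
- *$\Pr[G\subseteq A]\le\prod_{a\in G}x_a$ for every set $G$.*

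Fix $1\le L\le N/k$ and put $M=Lk$. Fix $0\le\delta\le2Mc$ and put $d=\delta/(Mc)$. Define

$$g(y)=\int_0^y\Bigl(\log\frac4x\Bigr)^+dx,\qquad\psi(y)=\int_0^y\min\{x,d\}\,dx,$$

$$f(y)=\begin{cases}g(y)&d=0,\\ \min\{g(y),\,y\log(64e/d)\}&0<d<2,\\ 0&d=2.\end{cases}$$

Note that $g(y)=y\log(4e/y)$ for $y\le4$. The function $f$ is concave, $\psi$ is convex, and both vanish at $0$. For $d<2$, the function $f$ is linear up to $d/16$ and equals $g$ from there on.

**Definition 4** (The general entropy scheme). Let $T$ be the least $t\in[0,M]$ for which $\sum_{a\text{ volunteers}}\min\{1,ts_a\}=k$, and let $T=M$ if there is none. Put $x_a=\min\{1,Ts_a\}$ for volunteers and $x_a=0$ otherwise. Draw $A$ by Lemma 2 and give its members equal power. Pay

$$p_a=r(s)\,s_a+c\,\psi(Ms_a)+c\,\mathbf 1[a\in A],$$

where

$$r(s)=R-kc-\delta-\Phi(s),\qquad\Phi(s)=\frac{Mc}4\sum_af(Ms_a).$$

For $L=1$, $\delta=0$ and $s\in\mathcal P$, with everyone volunteering, this is Definition 1 with the rate shifted by a constant. The shift does not affect incentives.

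**Proposition 1.** *The payments never total more than $R$. The rate $r(s)$ is nonnegative on all profiles if*

$$R\ge kc+\delta+\frac{cM^2}4\Bigl(\log\min\Bigl\{\frac NM,\frac{Mc}\delta\Bigr\}+8\Bigr).$$

*For $d=2$, it suffices that $R\ge kc+\delta$. If $L=1$, $\delta\le kc/2$, and all agents have cost $c$ and volunteer, then on $\mathcal P$*

$$W(s)\le\delta+\Phi(s)\le\frac{ck^2}4\bigl(\mathcal H(s)+9\bigr).\tag{2}$$

*Proof.* We have $|A|\le k$, $\Phi\ge0$ and $c\sum_a\psi(Ms_a)\le cdM=\delta$. This gives the first claim. For $d=2$ we have $\Phi=0$.

For $d<2$, the quantity $\Phi(s)$ is $cM^2/4$ times the stake-weighted average of $f(Ms_a)/(Ms_a)$. The ratio $f(y)/y$ is nonincreasing, and for $y\le1$ it equals

$$\log\frac{4e}{\max\{y,d/16\}}\le\log\frac1{\max\{y,d\}}+8.$$

Taking $y=M/N$ gives the condition on $R$. For $L=1$, taking $y=ks_a$ gives $\Phi(s)\le\frac14ck^2(\mathcal H(s)+8)$. Since $\delta\le kc/2\le ck^2/4$ and $\sum_au_a(s)\ge r(s)$, inequality (2) follows. □

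### 3.2 Dominant strategies

An agent is *truthful* if it declares one identity and volunteers exactly when $c_i\le c$.

**Theorem 3.** *In the general entropy scheme, being truthful maximizes an agent's expected utility, whatever the others declare.*

The proof rests on an extension of (1), which is verified in Appendix A.2. For $y,z>0$, define the nonnegative quantities

$$\Delta_f(y,z)=f(y)+f(z)-f(y+z),\qquad\Delta_\psi(y,z)=\psi(y+z)-\psi(y)-\psi(z).$$

**Lemma 3.** *For all $y,z>0$,*

$$\frac{y+z}4\,\Delta_f(y,z)+\Delta_\psi(y,z)\ge\min\{1,y\}\min\{1,z\}.$$

*Proof of Theorem 3.* Fix the declarations of the others. Let agent $i$, with stake $S$, declare identities $1,\dots,q$, any of which may volunteer. Put $y_j=Ms_j$ and $Y_j=y_1+\dots+y_j$. If it wins $X$ seats, its stipends minus its cost equal

$$c\,(X-1)^++(c-c_i)\,\mathbf 1[X\ge1].\tag{3}$$

*The first term is offset by the other payments.* The number $(X-1)^+$ counts the seated identities $j$ for which some earlier identity is also seated. By Lemma 2, a union bound and $x_j\le\min\{1,y_j\}$,

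$$\mathbb E(X-1)^+\le\sum_{j=2}^qx_j\min\Bigl\{1,\sum_{l<j}x_l\Bigr\}\le\sum_{j=2}^q\min\{1,y_j\}\min\{1,Y_{j-1}\}.$$

Compared with a single identity, the agent's income from the rate and the bonus falls by

$$\frac{cY_q}4\Bigl(\sum_jf(y_j)-f(Y_q)\Bigr)+c\Bigl(\psi(Y_q)-\sum_j\psi(y_j)\Bigr)=c\sum_{j=2}^q\Bigl(\frac{Y_q}4\Delta_f(Y_{j-1},y_j)+\Delta_\psi(Y_{j-1},y_j)\Bigr).$$

Since $Y_q\ge Y_{j-1}+y_j$, Lemma 3 shows that this is at least $c\,\mathbb E(X-1)^+$.

*The second term is maximized by truthfulness.* Let $T^*$ and $x^*=\min\{1,T^*S\}$ be the values obtained when the agent volunteers as one identity. Let $T$ be the value under its actual declaration. We claim that $\Pr[X\ge1]\le x^*$.

- If $T\le T^*$, then $\Pr[X\ge1]\le\min\{1,TS\}\le x^*$.
- If $T>T^*$, then $T^*<M$, so at $T^*$ the probabilities of the others sum to exactly $k-x^*$. They are no smaller at $T$, and all probabilities sum to at most $k$. Hence $\Pr[X\ge1]\le\mathbb EX\le x^*$.

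The second term of (3) therefore has expectation at most $(c-c_i)^+x^*$, which is what the truthful agent receives. □

### 3.3 Sybil resilience and whales

**Theorem 4.** *The general entropy scheme has the following properties.*

*(i) If the agents are truthful and*

$$\sum_{i:\,c_i\le c}\min\{1,Lks_i\}\ge k,\tag{4}$$

*then exactly $k$ distinct agents operate, each with power $1/k$. If (4) fails, no rule with leverage $L$ seats $k$ distinct agents of cost at most $c$.*

*(ii) The scheme has leverage $L$. For $\eta>0$, identities of total stake $\theta$ with $L\theta\le\frac12-\eta$ win $k/2$ or more seats with probability at most $e^{-\eta^2k}$, whatever is declared.*

*(iii) A truthful agent's rate exceeds that of a poorer truthful agent with the same cost by at most $\delta$. If all costs equal $c$, the scheme is $\delta$-egalitarian on all populations.*

*Proof.* (i) Under (4) the $x_a$ sum to $k$, so $|A|=k$. Conversely, leverage $L$ seats agent $i$ with probability at most $\min\{1,Lks_i\}$.

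(ii) The leverage bound holds because $x_a\le Lks_a$. If the identities win $X$ seats, Lemma 2 gives $\mathbb E(1+z)^X\le\prod_a(1+zx_a)\le e^{zL\theta k}$ for $z\ge0$, where the product runs over those identities. Apply Markov's inequality with $z=2\eta$, using $\ln(1+z)\ge z-z^2/2$.

(iii) The truthful rate is

$$r(s)+\frac{c\,\psi(Ms_i)}{s_i}+(c-c_i)^+\min\{T,1/s_i\}.$$

The middle term lies in $[0,\delta]$. The last is nonincreasing in $s_i$ and vanishes if $c_i=c$. By Theorem 3, splitting does not improve the rate. □

For example, suppose that half of the stake belongs to agents with cost at most $c$ and stake at most $1/(2k)$. Then $L=2$ satisfies (4), and a whale owning the other half runs just one pool.

For comparison, the guarantee of [1, Theorem 5] among $n$ roughly equal stakeholders covers attackers with stake up to about $k/(2n)$. Part (ii) covers stake close to $1/(2L)$ in every population.

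## 4 Lower Bounds for the Whole Design Space

A scheme might try to avoid the entropy term by giving up resilience, for instance by seating only identities that do not look like the result of a split. We show that this fails, because the merges in Lemma 1 can follow the seats wherever the scheme puts them. Throughout this section, $\delta\le kc/2$ unless stated otherwise.

**Theorem 5.** *Let $0<\epsilon\le1/8$ and $\Lambda\le\epsilon^3k$. Let $s\in\mathcal P$ have at most $\epsilon^2k$ stakes above $\epsilon^2/k$. Then every $\delta$-egalitarian scheme satisfies*

$$W(s)\ge\frac{ck^2}4\Bigl(\mathcal H(s)-8\epsilon\Lambda-2\log\frac1\epsilon-14\Bigr).$$

*Proof.* Put $\sigma=\epsilon^2/k$ and $\ell=2\log(1/\epsilon)=\log\frac1{k\sigma}$. If $\Lambda<\ell+1$, the bound is negative. So assume $\Lambda\ge\ell+1$, that is, $2\tau\le\sigma$. We construct a sequence of merges.

*Preparation.* Greedily partition the identities of stake below $\tau$ into groups of total stake in $[\tau,2\tau)$, with at most one leftover group of stake below $\tau$. Merge each group.

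Call an identity *active* if its stake lies in $[\tau,\sigma]$. At any time, let $\mu$ be the total active stake, and let

$$\Psi=\sum_{a\text{ active}}s_a\log\frac1{ks_a}\le\mu\Lambda.$$

Let $\mu_0$ be the total stake of the identities that initially exceed $\sigma$. They contribute at most $\mu_0\ell$ to $\mathcal H(s)$. The leftover contributes at most $\tau\Lambda\le1$, and grouping loses at most one bit per unit of stake. So after the preparation,

$$\Psi\ge\mathcal H(s)-2-\mu_0\ell.\tag{5}$$

*The main loop.* While $\mu\ge5\epsilon$, merge a pair of active identities, chosen as below. If the result exceeds $\sigma$, *retire* it. This means that we merge it into the most recent *bin* if their total is at most $1/k$, and otherwise make it a new bin. All profiles remain in $\mathcal P$.

A retired identity has stake at most $2\sigma$, so every bin but the last exceeds $(1-2\epsilon^2)/k$. The number of bins is thus at most

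$$1+\frac{k(1-\mu)}{1-2\epsilon^2}\le1+k(1-\mu)+3\epsilon^2k.$$

The other inactive identities are the leftover and the at most $\epsilon^2k$ initially large ones. Each identity holds at most one seat. Hence the expected number of seated active identities is at least

$$k\mu-4\epsilon^2k-2.\tag{6}$$

*Choosing the pair.* Divide the active identities into classes according to the intervals $[\tau2^{j\epsilon},\tau2^{(j+1)\epsilon})$. The number $J$ of classes satisfies

$$J\le1+\frac{\Lambda-\ell}\epsilon\le\epsilon^2k-2.$$

Let $\lambda$ be the maximum of $\sqrt{\pi_{ab}/(s_as_b)}$ over pairs in the same class, or $0$ if there is no such pair. Suppose class $j$ has total stake $\mu_j$ and wins $X_j$ seats. By Jensen's inequality,

$$\mathbb EX_j\,(\mathbb EX_j-1)\le\mathbb E[X_j(X_j-1)]\le\lambda^2\mu_j^2.$$

Thus $\mathbb EX_j\le1+\lambda\mu_j$. Summing over the classes and using (6) and $\mu\ge5\epsilon$, we get

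$$\lambda\mu\ge k\mu-5\epsilon^2k\ge(1-\epsilon)k\mu.$$

We merge a pair $a,b$ attaining $\lambda$. Their stakes are within a factor $2^\epsilon$, so $4s_as_b\ge2^{-\epsilon}(s_a+s_b)^2\ge(1-\epsilon)(s_a+s_b)^2$. The gain is therefore

$$\frac{c\lambda^2s_as_b}{s_a+s_b}\ge\frac{ck^2}4(1-3\epsilon)(s_a+s_b).\tag{7}$$

*Accounting.* This merge lowers $\Psi$ by $(s_a+s_b)\,h\bigl(s_a/(s_a+s_b)\bigr)\le s_a+s_b$. A retirement lowers it by at most $\ell$ more per unit of retired stake, and at most $1-\mu_0$ stake is ever retired. When the loop ends, $\Psi<5\epsilon\Lambda$. By (5), the quantities $s_a+s_b$ of the chosen pairs sum to at least

$$\mathcal H(s)-2-\ell-5\epsilon\Lambda.$$

Since $\mathcal H(s)\le\Lambda$ and all gains are nonnegative, (7) gives

$$\Gamma\ge\frac{ck^2}4\bigl(\mathcal H(s)-2-\ell-8\epsilon\Lambda\bigr).$$

The preparation uses at most $1/\tau+1$ merges and leaves at most $1/\tau$ active identities. So there are $t\le2/\tau$ merges in all. As $\delta\le ck^2\tau$, we have $(t+1)\delta\le3ck^2$. Lemma 1(ii) completes the proof. □

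Theorem 5 matches (2) on each population that it covers. For small $k$ or very large $\Lambda$, a different potential gives a weaker constant; see Appendix A.3.

**Theorem 6.** *For every $k\ge2$, a $\delta$-egalitarian scheme has budget $R\ge\frac1{24}ck^2(\Lambda-29)$.*

In particular, no fixed budget allows two operators and equal returns in populations of every size.

We can now state the characterization. Let $R^*$ be the infimum of the budgets of all $\delta$-egalitarian schemes. Let $R^\circ\ge R^*$ be the infimum over those that are also Sybil-proof, have leverage $1$, and always seat exactly $k$ identities.

**Theorem 7.**

*(i) If $\delta\ge2kc$, then $kc\le R^*\le R^\circ\le3kc$.*

*(ii) If $\delta\le kc/12$, then $R^*$ and $R^\circ$ are both $\Theta(ck^2\Lambda)$, with absolute constants.*

*(iii) If $\Lambda\to\infty$ and $\Lambda/k\to0$, then $R^*$ and $R^\circ$ are both $(\frac14+o(1))\,ck^2\Lambda$.*

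*Proof.* Take $L=1$ in Proposition 1 and Theorems 3 and 4. With $\delta=2kc$ this gives the upper bound in (i), and $R^*\ge kc$ because utilities are nonnegative. With $\delta\le kc/2$, inequality (2) gives

$$R^\circ\le kc+\tfrac14ck^2(\Lambda+9).$$

For the lower bound in (ii), Theorem 2 yields $R^*\ge ck^2/72$, which suffices for $\Lambda\le58$. For larger $\Lambda$, Theorem 6 yields $R^*\ge ck^2\Lambda/48$.

For (iii), take $\lfloor1/\tau\rfloor$ equal stakes, so that $\mathcal H(s)\ge\Lambda-1$. Put $\epsilon=\max\{(\Lambda/k)^{1/3},1/\Lambda\}$, which tends to $0$. For large $\Lambda$, every stake is at most $2\tau\le\epsilon^2/k$. Theorem 5 then gives $R\ge W(s)\ge(\frac14-o(1))ck^2\Lambda$ for every $\delta$-egalitarian scheme. □

## 5 A Progressive Scheme

Withholding in proportion to entropy can also reverse the advantage of wealth. For $0<\gamma\le1$, add to each payment in Definition 4 the amount

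$$\gamma s_a\Bigl(1-s_a+\frac{\log N-H(s)}2\Bigr).\tag{8}$$

**Theorem 8.** *(i) The payments (8) are nonnegative and total at most $\gamma(\frac12\log N+1)$. Truthfulness remains dominant. If $\delta=0$ and all costs equal $c$, then $\rho_b-\rho_a=\gamma(s_a-s_b)$ for all $a,b$.*

*(ii) In that case, suppose that the budget and $c$ are fixed fractions of the current total stake, and that $n$ truthful agents reinvest their net income in every epoch. Then every share converges to $1/n$.*

*(iii) Let $N$ be a power of two. Consider any Sybil-proof rule, defined on all profiles, with nonnegative utilities and with $\rho_b-\rho_a\ge\gamma(s_a-s_b)$ whenever $s_a\ge s_b$. Its budget is at least $\gamma(\frac12\log N-1)$, even if servers are free.*

*Proof.* (i) The bounds follow from $0\le H(s)\le\log N$. Suppose an agent of total stake $S$ divides one of its identities into parts $y$ and $z$. It gains $2\gamma yz$ from the quadratic term. By (1), it loses at least $\frac{\gamma S}2\cdot\frac{4yz}{y+z}\ge2\gamma yz$ from the entropy term. Every split is a sequence of such steps, so Theorem 3 is preserved. The identity for the rates is immediate.

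(ii) The stipend cancels the cost, so net incomes are deterministic. For $s_a\ge s_b$, the ratio $Q=s_a/s_b$ becomes $Q'=Q(1+\rho_a)/(1+\rho_b)$. Therefore

$$Q'-1=(Q-1)\Bigl(1-\frac{\gamma s_a}{1+\rho_b}\Bigr).$$

The order of the agents is preserved, and the smallest share never falls. For the richest agent $s_a\ge1/n$, and all rates are bounded by the budget. So the ratio of the largest share to the smallest tends to $1$ geometrically.

(iii) Start with $N$ equal stakes and repeatedly merge two of the smallest. Follow the rate of the smallest identities, which is common to all of them. By Sybil-proofness, the merged agent earns at least the previous value of this rate.

While the smallest stake is $2^{-j}$, we perform $2^{j-1}$ merges. Each but the last leaves an identity of stake $2^{-j}$, so it raises the rate we follow by at least $\gamma2^{-j}$. The last does not lower it. The final sole owner thus earns at least

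$$\sum_{j=1}^{\log N}\gamma\bigl(\tfrac12-2^{-j}\bigr)\ge\gamma\bigl(\tfrac12\log N-1\bigr).\qquad\square$$

## 6 Deployment Considerations

**Choosing the tolerance.** The withheld funds must not flow back to the stakeholders, and they can be large. With $k=500$ and $c=10^{-5}R$, each bit of entropy costs $0.625R$. The practical choice is then $\delta=2Lkc$, for which $\Phi=0$. Rates differ by at most $0.01LR$, and Theorems 3 and 4 still hold.

**Benefits from holding power.** Suppose each seat after the first brings its holder a side benefit of at most $v$. Replace $c$ by $c+v$ in $d$, in $\Phi$ and in the bonus, leaving the stipend unchanged. The first term of (3) becomes at most $(c+v)(X-1)^+$, and the proof of Theorem 3 goes through. If the designer uses any larger value of $v$, a declaration that wins two seats with positive probability is strictly worse than truthfulness. Then no agent runs two pools in any Nash equilibrium.

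**Minimum pledges.** A lottery may seat agents with little to lose. One can allow only identities above a stake threshold to volunteer. Theorem 3 still holds, since an agent below the threshold has no eligible part. The sum in (4) is then taken over eligible agents.

**Coalitions.** In every scheme, two seated agents can save $c$ by secretly sharing a server. Our scheme also rewards declared mergers, because they lower the entropy. This effect cannot be designed away: Section 4 shows that, in any nearly egalitarian scheme, the common rate must rise substantially along some sequence of mergers.

## 7 Conclusions and Future Directions

Over the whole design space, Sybil resilience does not compete with egalitarianism. Optimal resilience is free to first order, while equal returns cost $ck^2/4$ for each bit of entropy in the stake distribution beyond $\log k$.

Several questions remain. We do not know the sharp constant when $\Lambda$ is comparable to $k$ or larger. Our scheme posts a stipend, and it would be useful to discover costs through competition while keeping returns independent of wealth. Finally, we have not analyzed agents who accept a loss in one epoch in order to influence later stake distributions.

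# Appendix

## A Proofs

### A.1 Proof of Theorem 2

Start with $n$ identities of stake $1/n$, called *singles*, where $2k\le n\le N$. Perform $t=\lfloor k/2\rfloor\ge k/3$ merges, each time joining the two singles with the largest $\pi_{ab}$. Suppose that this largest value is always at least $\pi$.

Let $m_j$ be the lowest rate of a single after $j$ merges. By Lemma 1(i), the agent created by merge $j+1$ can exceed the rate of the worst-off remaining single by at least

$$m_j-m_{j+1}+\frac{c\pi n}2.$$

We have $m_0\ge0$. Also $m_t\le2R$, because the singles still hold at least half of the stake and all utilities are nonnegative. Averaging over the merges, one of these advantages is at least $c\pi n/2-6R/k$.

It remains to find $\pi$. After $j<t$ merges, the expected number of seated singles is at least $u=k-j\ge2$. By Jensen's inequality, the expected number of seated pairs of singles is at least $\binom u2$. For $n=2k$ there are $2u$ singles, and

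$$\binom u2\Big/\binom{2u}2=\frac{u-1}{4u-2}\ge\frac16.$$

So we may take $\pi=1/6$. For a deterministic scheme, two singles are seated with certainty, and we take $n=N$ and $\pi=1$. □

### A.2 Proof of Lemma 3

Since $\psi''$ is the indicator of $[0,d]$ almost everywhere, $\Delta_\psi(y,z)$ is the area of

$$\{(x,x')\in[0,y]\times[0,z]:x+x'\le d\}.$$

For $d=2$, this region contains $[0,\min\{1,y\}]\times[0,\min\{1,z\}]$, which proves the lemma. Now let $d<2$ and $y\ge z$. There are four cases.

1. *$y+z\le d$.* Then $\Delta_\psi=yz$.

2. *$y+z>d$ and $z\le d/16$.* The ratio $f(x)/x$ is nonincreasing, so
$$\Delta_f\ge z\Bigl(\frac{f(z)}z-\frac{f(y+z)}{y+z}\Bigr)\ge z\Bigl(\log\frac{64e}d-\log\frac{4e}d\Bigr)=4z.$$
Hence $\frac{y+z}4\Delta_f\ge yz$.

3. *$z>d/16$ and $y+z\le4$.* Here $f(x)=x\log(4e/x)$ at $y$, $z$ and $y+z$. So $\Delta_f=(y+z)\,h\bigl(y/(y+z)\bigr)$, and (1) gives $\frac{y+z}4\Delta_f\ge yz$.

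4. *$z>d/16$ and $y+z>4$.* Here $f=g$ at all three points, and $y>2$. Thus
$$\Delta_f=\int_0^z\bigl(g'(x)-g'(x+y)\bigr)\,dx.$$
The integrand is nonnegative, and it is at least $2-1=1$ for $x\le1$. Hence $\frac{y+z}4\Delta_f\ge\min\{1,z\}$.

In each case the bound is at least $\min\{1,y\}\min\{1,z\}$. □

### A.3 Proof of Theorem 6

We may assume $\Lambda>29$. Start with $n=\lfloor1/\tau\rfloor$ equal stakes and follow $Z=\sum_as_a^2$, which is initially at most $2\tau$. Call an identity *small* if its stake is at most $1/(2k)$.

While $Z\le1/(16k)$, fewer than $k/4$ identities are not small. So the small ones hold at least $k'$ seats in expectation, for some integer $k'>3k/4$. In particular $k'\ge2$. Summing over pairs of small identities, and using Jensen's inequality for the first sum,

$$\sum_{\{a,b\}}\pi_{ab}\ge\binom{k'}2\ge\frac{k^2}8,\qquad\sum_{\{a,b\}}s_as_b(s_a+s_b)\le Z.$$

Hence some small pair has $\pi_{ab}\ge\frac{k^2}{8Z}s_as_b(s_a+s_b)$. Merge it. The profile stays in $\mathcal P$, and $Z$ becomes $Z'=Z+2s_as_b$. The gain is at least

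$$\frac{ck^2}{16}\cdot\frac{Z'-Z}Z\ge\frac{ck^2}{16}\ln\frac{Z'}Z.$$

The process stops with $Z>1/(16k)$, so the total gain is at least

$$\frac{ck^2}{16}\ln\frac1{32k\tau}\ge\frac{ck^2}{24}(\Lambda-5).$$

There are fewer than $n$ merges, and $n\delta\le ck^2$. By Lemma 1(ii), $R\ge W(s)\ge\frac1{24}ck^2(\Lambda-29)$. □
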